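\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bess}{\operatorname{Bess}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sR}{\mathsf{R}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{question}{Question}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{A presentation of the algebras dual to the Bessel operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
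  The algebras of forests of binary trees dual to Chapoton's Bessel
  operad are presented by generators of degree one and cubic relations,
  and are shown to be quotients of algebras of differential forms. The
  proof rests on the determination of all relations between iterated
  areas in the shuffle algebra.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Chapoton \cite{bessel} has defined a Hopf operad $\bess$ on forests of
leaf-labeled rooted binary trees and has computed the product of the
dual algebras $\bess^*(I)$. He found elements $Y_{i,j}=-Y_{j,i}$ of
degree one in $\bess^*(I)$ which satisfy
\begin{align}
  Y_{i,j}Y_{j,k}Y_{k,i}&=0, \label{triangle}\\
  \sum Y_{i_1,i_2}Y_{i_2,i_3}Y_{i_3,i_4}&=0, \label{twelve}
\end{align}
where the sum runs over the twelve orderings, up to reversal, of four
given elements of $I$. He asked whether the $Y_{i,j}$ are generators,
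and whether these relations are then sufficient. On experimental
grounds, he also expected $\bess^*(I)$ to be a quotient of the algebra
generated by the forms $d(x_i-x_j)/(x_i-x_j)^2$.

The main result of this paper (Theorem \ref{main}) is that
(\ref{triangle}) and (\ref{twelve}) give a presentation of $\bess^*(I)$
for every finite set $I$. It plays for the Bessel operad the role that
Arnold's theorem \cite{arnold} plays for the Gerstenhaber operad. It
reveals an action of a larger symmetric group on $\bess^*(I)$. The
expected relation with differential forms is also proved, and the kernel
is described.

Of Chapoton's two questions, the first is essentially settled by earlier
work. Using a theorem of Bergeron and Loday \cite{BL}, Aval, Giraudo,
Karaboghossian and Tanasa \cite[Prop. 3.1 and 3.2]{AGKT} have embedded a
version of $\bess$ without signs in an operad of graphs. Up to signs,
this is dual to generation in degree one. What is new here is the
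completeness of the relations, which amounts to finding equations for
the image of this embedding. It also proves, in bidegrees $(k,k)$, the
conjecture of \cite{ram} on the larger Ramanujan operad. The other
bidegrees are not considered.

The proof goes through a result on the shuffle algebra. Diehl, Lyons,
Prei{\ss} and Reizenstein \cite{areas}, building on work of Rocha, have
shown that this algebra is generated by iterated areas. These generators
satisfy the area-Jacobi identity of \cite{salvi}. We shall prove that
this identity accounts for all their algebraic relations (Theorem
\ref{areatheo}).

In the first section, the problem is reduced to a statement on Cayley
trees. The second section, which can be read independently, deals with
areas. The statement on Cayley trees is deduced from it in the third
section. The presentation and its consequences are gathered in the last
one.

\section{From monomials to Cayley trees}

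The ground field is $\QQ$. A \textit{binary tree} on a nonempty finite
set $I$ is a non-planar rooted binary tree with leaves labeled by $I$,
and a \textit{binary forest} on $I$ is a set of binary trees on the
blocks of a partition of $I$. A \textit{Cayley tree} on $I$ is a
connected acyclic graph with vertex set $I$. A set of vertices of a
graph is called connected if it induces a connected subgraph.

\subsection{The algebras $\bess^*(I)$ and $\PP(I)$}

The following facts are taken from \cite{bessel}. The operad $\bess$ is
generated by a commutative associative product $E$ of degree $0$ and an
antisymmetric operation $\Omega$ of degree $1$, subject to
\begin{equation}
  \label{leibniz}
  \Omega_{i,\star}\circ_\star E_{j,k}
  =E_{j,\star}\circ_\star\Omega_{i,k}+E_{k,\star}\circ_\star\Omega_{i,j}.
\end{equation}
The space $\bess(I)$ has a basis, defined up to signs, indexed by the
binary forests on $I$ and graded by the number of inner vertices. Up to
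sign, $E$ acts by disjoint union and $\Omega$ sends two trees $F_1,F_2$
to their grafting $F_1\vee F_2$. The rules $\Delta E=E\otimes E$ and
$\Delta\Omega=E\otimes\Omega+\Omega\otimes E$ make $\bess$ a Hopf
operad, so that the dual space $\bess^*(I)$ is a graded commutative
algebra. The element $Y_{i,j}$ is dual to the product of $\Omega_{i,j}$
with the other elements of $I$. The opposite product is used in
\cite{bessel}. This changes all monomials of a given degree by the same
sign, and has no effect on what follows.

Let $\Lambda(I)$ be the exterior algebra on symbols $Y_{i,j}=-Y_{j,i}$,
for $i\not=j$ in $I$, and let $\PP(I)$ be its quotient by
(\ref{triangle}) and (\ref{twelve}). By \cite[\S4.2]{bessel}, there is a
morphism of algebras $\PP(I)\to\bess^*(I)$ sending $Y_{i,j}$ to
$Y_{i,j}$.

A \textit{monomial} is a nonzero product of generators of $\Lambda(I)$,
taken with either sign. Its \textit{graph} has vertex set $I$ and an
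edge $\{i,j\}$ for each factor $Y_{i,j}$. The next property is among the
defining relations in \cite{ram}. It is in fact a consequence of the
cubic ones.

\begin{lemma}
  \label{cycles}
  A monomial whose graph contains a cycle vanishes in $\PP(I)$.
\end{lemma}
\begin{proof}
  Let $c(i_1,\dots,i_n)=Y_{i_1,i_2}Y_{i_2,i_3}\cdots Y_{i_n,i_1}$, with
  distinct indices. This is zero for $n=2,3$. Let $n\geq4$ and assume
  that shorter cycles vanish. Multiply relation (\ref{twelve}) on
  $\{i_1,i_2,i_3,i_4\}$ by the last $n-3$ factors of $c(i_1,\dots,i_n)$.
  Each path whose ends are not $i_1$ and $i_4$ gives a shorter cycle.
  There remains
  \[
    c(i_1,i_2,i_3,i_4,\dots,i_n)+c(i_1,i_3,i_2,i_4,\dots,i_n)=0.
  \]
  A rotation of the arguments by one step multiplies $c$ by
  $(-1)^{n-1}$. The same relation therefore holds for any two adjacent
  arguments, and $c$ is alternating. So reversing the arguments
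  multiplies $c$ by $(-1)^{n(n-1)/2}$. Computed in $\Lambda(I)$, the
  sign of this reversal is $(-1)^{n+(n-1)(n-2)/2}$, which is the
  opposite one. Hence $c=0$.
\end{proof}

\subsection{Values of monomials on binary forests}

For an inner vertex $v$ of a binary forest $F$ on $I$, let $I_v$ be the
set of leaves above $v$. A graph $G$ on $I$ is \textit{adapted} to $F$
if it is acyclic, if its components are the leaf sets of the trees of
$F$, and if every $I_v$ is connected in $G$.

Let $\langle m,F\rangle$ be the value on $F$ of the image of
$m\in\Lambda(I)$ in $\bess^*(I)$. Signs will be controlled by the
morphism $\omega$ from $\Lambda(I)$ to the exterior algebra on
$(dx_i)_{i\in I}$ given by $\omega(Y_{i,j})=dx_i-dx_j$.

\begin{prop}
  \label{values}
  Let $m$ be a monomial with graph $G$. If $G$ is not adapted to $F$,
  then $\langle m,F\rangle=0$. Otherwise $\langle m,F\rangle=\pm1$ and
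  $\omega(m)=\langle m,F\rangle\,\omega_F$, where $\omega_F$ does not
  depend on $m$.
\end{prop}
\begin{proof}
  By induction on $|I|$, the case of one leaf being clear. Write either
  $F=F_1\sqcup F_2$ or, if $F$ is a tree, $F=F_1\vee F_2$. Let $I_1,I_2$
  be the leaf sets of $F_1,F_2$. Then $G$ is adapted to $F$ if and only
  if its restrictions are adapted to $F_1$ and $F_2$ and the number of
  its edges between $I_1$ and $I_2$ is $0$ in the first case, $1$ in the
  second.

  As $\bess$ is a Hopf operad, the transpose of composition is a
  morphism of algebras
  \[
    \bess^*(I)\to\bess^*(\{1,2\})\otimes\bess^*(I_1)\otimes\bess^*(I_2).
  \]
  By (\ref{leibniz}), it sends $Y_{i,j}$ to $Y_{1,2}\otimes1\otimes1$ if
  $i\in I_1$ and $j\in I_2$. If $i$ and $j$ are in the same block, it
  sends $Y_{i,j}$ to the element $Y_{i,j}$ of the corresponding factor.
  Hence $\langle m,F\rangle=0$ unless $m=m_1m_2$ in the first case and
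  $m=Y_{i,j}m_1m_2$ in the second, with $m_a\in\Lambda(I_a)$, $i\in I_1$
  and $j\in I_2$. One then has
  $\langle m,F\rangle=\zeta\langle m_1,F_1\rangle\langle m_2,F_2\rangle$,
  for a sign $\zeta$ independent of $m$.

  One can therefore take $\omega_F=\zeta\,\omega_{F_1}\wedge\omega_{F_2}$
  in the first case, and
  $\omega_F=\zeta\,(dx_i-dx_j)\wedge\omega_{F_1}\wedge\omega_{F_2}$ in
  the second. The latter does not depend on $i$ and $j$, because
  $\omega_{F_a}$ comes from a Cayley tree on $I_a$ and so is annihilated
  by $dx_k-dx_\ell$ for all $k,\ell\in I_a$.
\end{proof}

\subsection{Removing the signs}

Let $m$ be a monomial with acyclic graph $G$. The forms $dx_i-dx_j$ of
the edges of $G$ are a basis of a lattice which depends only on the
partition $\nu$ of $I$ into components. So $\omega(m)=\pm\omega_\nu$,
where $\omega_\nu$ is a nonzero form fixed once and for all. Let $m_G$
be the monomial with graph $G$ such that $\omega(m_G)=\omega_\nu$.
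Choose the sign of each binary forest $F$ with partition $\nu$ so that
$\omega_F=\omega_\nu$. Then Prop. \ref{values} becomes
\begin{equation}
  \label{pairing}
  \langle m_G,F\rangle=
  \begin{cases}
    1&\text{if $G$ is adapted to $F$,}\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}

Let $\sT(I)$ and $\sB(I)$ be the vector spaces based on the Cayley trees
and on the binary trees on $I$. Let $\pi:\sT(I)\to\sB(I)$ send a Cayley
tree to the sum of the binary trees to which it is adapted.

Consider an acyclic graph $G$ on $I$ and four vertices in four distinct
components. A path $\sigma$ on these four vertices has a sign
$\sgn(\sigma)$ with respect to a fixed ordering of them, since reversal
is an even permutation. One can thus form the sum of twelve graphs
\begin{equation}
  \label{sum12}
  \sum_\sigma\sgn(\sigma)\,(G\cup\sigma).
\end{equation}
Let $\sK(I)\subset\sT(I)$ be spanned by these sums, for $G$ with exactly
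four components, and let $\sC(I)=\sT(I)/\sK(I)$.

\begin{prop}
  \label{reduction}
  The map $\pi$ vanishes on $\sK(I)$. If $\pi:\sC(S)\to\sB(S)$ is
  bijective for every nonempty $S\subset I$, then $\PP(I)\to\bess^*(I)$
  is an isomorphism.
\end{prop}
\begin{proof}
  The form $\omega(Y_{i_1,i_2}Y_{i_2,i_3}Y_{i_3,i_4})$ is alternating in
  its four indices. So the product of $m_G$ with the left side of
  (\ref{twelve}) is $\pm\sum_\sigma\sgn(\sigma)\,m_{G\cup\sigma}$. By
  (\ref{pairing}), this gives the first assertion. It also shows that
  $G\mapsto m_G$ induces the first of the two maps
  \[
    \bigoplus_\nu\bigotimes_{S\in\nu}\sC(S)\longrightarrow\PP(I)
    \longrightarrow\bess^*(I)=\bigoplus_\nu\bigotimes_{S\in\nu}\sB(S),
  \]
  where $\nu$ runs over the partitions of $I$. This first map is onto by
  Lemma \ref{cycles}. The composite is $\bigoplus\bigotimes\pi$ by
  (\ref{pairing}). If it is bijective, so are both maps.
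\end{proof}

\section{Areas in the shuffle algebra}

In this section, the span of iterated areas is split into a space of
free generators of the shuffle algebra and the span of Jacobiators.

\subsection{Integrals and areas}

Let $X$ be a finite alphabet. The shuffle algebra $H$ has a basis $s_w$
indexed by the words on $X$, and $s_us_v$ is the sum of the $s_w$ over
all shuffles $w$ of $u$ and $v$. It is graded by length. Let $N$ be the
derivation $Ns_w=|w|s_w$, let $\varepsilon$ be the constant term and let
$H_+=\ker\varepsilon$. Two classical facts will be used
\cite[Th. 3.1 and 6.1]{reut}: Lie polynomials are orthogonal to $H_+^2$,
and $H$ is a polynomial algebra on homogeneous elements. By the second
one, any graded complement of $H_+^2$ in $H_+$ generates $H$ freely.

For a letter $x$ and a word $u$, define $\partial_xs_{wx}=s_w$ and
$\lambda_us_{uw}=s_w$, both operators being zero on the other basis
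elements. They commute, and $\partial_x$ and $\lambda_x$ are
derivations. Let $df=\sum_x(\partial_xf)\,dx$, in the free $H$-module on
symbols $dx$. The map $d$ is a bijection from $H_+$ to this module, and
its inverse is denoted by $\int$. The \textit{area} of $a$ and $b$ is
\[
  \{a,b\}=\int(a\,db-b\,da).
\]
If $b\in H_+$, one has $\{1,b\}=b$ and
\begin{equation}
  \label{parts}
  2\int a\,db=ab+\{a,b\}.
\end{equation}
The Jacobiator of the area has two expressions \cite{salvi}:
\begin{equation}
  \label{jacobi}
  J(a,b,c)=\sum_\cyc\{\{a,b\},c\}=\sum_\cyc a\,\{b,c\}.
\end{equation}
Indeed, both are in $H_+$, and they have the same differential because
$\sum_\cyc c\,d\{a,b\}=0$.

Let $A$ be the span of all $s_x$ and all $s_{wxx'}-s_{wx'x}$, for
letters $x,x'$ and words $w$. Then $\QQ\oplus A$ is the set of all $a$
such that $\partial^2a=0$ for every linear combination $\partial$ of the
$\partial_x$. It follows that $\QQ\oplus A$ is stable under the
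$\lambda_u$. As $\partial^2\{a,b\}=a\,\partial^2b-b\,\partial^2a$, the
space $A$ is stable under the area. By a theorem of Dzhumadil'daev,
Ismailov and Mashurov \cite{DIM}, $A$ is spanned by the $s_x$ and their
iterated areas.

Let $V\subset A$ be the span of the $J(a,b,c)$ for $a,b,c\in A$. By
(\ref{jacobi}), it is contained in $H_+^2$.

\subsection{Some derivations and the Dynkin series}

For $c\in H$, define $\delta_c:H\to H_+$, by induction on the degree, by
\begin{equation}
  \label{defdelta}
  \partial_x\delta_cf=\delta_c\partial_xf+c\,\partial_xf\qquad(x\in X).
\end{equation}
This is a derivation of $H$. Indeed, the defect
$M(f,f')=\delta_c(ff')-(\delta_cf)f'-f\delta_cf'$ lies in $H_+$ and
satisfies $\partial_xM(f,f')=M(\partial_xf,f')+M(f,\partial_xf')$, so it
vanishes by induction. If one sets
$\delta_c(f\,dx)=(\delta_cf+cf)\,dx$, then $\delta_c$ commutes with $d$
and $\int$. It is therefore also a derivation of the area. Note that
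$\delta_1=N$.

Consider now series in noncommuting variables $x\in X$ with coefficients
in $H$, on which all the operators above act coefficientwise. Let
\[
  g=\sum_ws_w\,w,\qquad\xi=\sum_xdx\;x,\qquad
  y=(Ng)g^{-1}=\sum_wy_w\,w.
\]
One has $dg=g\xi$ and $\lambda_ug=ug$. The coefficient $y_w$ is a linear
combination of the $s_{w'}$ with $w'$ an anagram of $w$. One has
$y_\emptyset=0$ and $y_x=s_x$. Formula (\ref{rocha}) below goes back to
Rocha, see \cite[\S2]{areas}.

\begin{lemma}
  \label{dynkin}
  Let $c\in H$ and $\varphi=\int c\,dy$. Then
  \begin{gather}
    \delta_cg=\varphi g,\qquad
    \delta_cy=[\varphi,y]+\int c\,d(Ny), \label{deltag}\\
    Ny-y=\int[y,dy], \label{rocha}\\
    \lambda_xy=x+[x,y]. \label{lambday}
  \end{gather}
\end{lemma}
\begin{proof}
  From $d(\delta_cg)=(\delta_cg)\xi+c\,g\xi$, one gets
  $d((\delta_cg)g^{-1})=c\,g\xi g^{-1}$. For $c=1$, this says that
  $dy=g\xi g^{-1}$. Hence $\delta_cg=\varphi g$ for all $c$, and
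  \[
    d(\delta_cy)=\delta_c(g\xi g^{-1})=[\varphi,dy]+c\,dy.
  \]
  The case $c=1$ is (\ref{rocha}). The differential of
  $[\varphi,y]+\int c\,d(Ny)$ is therefore
  $[\varphi,dy]+c[dy,y]+c[y,dy]+c\,dy=d(\delta_cy)$, which completes the
  proof of (\ref{deltag}). Finally, (\ref{lambday}) follows from
  $\lambda_x(Ng)=xNg+xg$ and $\lambda_x(g^{-1})=-g^{-1}x$.
\end{proof}

Let $L$ be the free Lie algebra on $X$. The letters $p,q,r$ will run
over a homogeneous basis of $L$. By induction on the degree,
(\ref{rocha}) shows that $y=\sum_py_p\,p$ with $y_p\in A$, and that
\begin{equation}
  \label{rocha2}
  Ny-y=\frac12\sum_{p,q}\{y_p,y_q\}\,[p,q].
\end{equation}
Let $D\subset A$ be the span of the $y_p$, which is also the span of the
$y_w$. The following lemma is known, see \cite{areas}.

\begin{lemma}
  \label{complement}
  One has $H_+=D\oplus H_+^2$. Hence $D$ generates $H$ freely.
\end{lemma}
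\begin{proof}
  The endomorphism $s_w\mapsto y_w/|w|$ of $H_+$ has image $D$. It is
  the identity modulo $H_+^2$ because $Ng=yg$, and it vanishes on
  $H_+^2$ because $y$ is a Lie series.
\end{proof}

For $c\in A$, let us introduce the following series, whose coefficients
are in $V$:
\begin{equation}
  \label{gamma}
  \Gamma(c)=\frac12\sum_{p,q}J(y_p,y_q,c)\,[p,q]
  =[\{c,y\},y]+c\,(Ny-y).
\end{equation}
The second equality comes from (\ref{jacobi}) and (\ref{rocha2}).

\subsection{A Casimir identity}

For $c\in A$, define an operator $e_c$ on $H$ by
\[
  e_cf=2\,\delta_cf-cf.
\]
The next formula is modeled on the Casimir operator \cite[Chap. 2]{kac}
of the contragredient Lie algebra whose Cartan matrix has all its
entries equal to $2$. No result of that theory is needed.

\begin{prop}
  \label{casimir}
  One has $\sum_ue_{y_u}\lambda_u=N(N-2)$, where $u$ runs over nonempty
  words.
\end{prop}
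\begin{proof}
  It is enough to apply both sides to $g$. First,
  $\sum_uy_u\lambda_ug=yg=Ng$. Next, by Lemma \ref{dynkin},
  \begin{align*}
    2\sum_u\delta_{y_u}\lambda_ug
    &=2\sum_uu\Big(\int y_u\,dy\Big)g=\Big(2\int y\,dy\Big)g\\
    &=\Big(y^2+\int[y,dy]\Big)g=(y^2+Ny-y)g.
  \end{align*}
  This is $N^2g-Ng$, since $N^2g=N(yg)=(Ny+y^2)g$.
\end{proof}

\begin{prop}
  \label{stable}
  Let $c\in A$. Then $e_cA\subset A$, $e_cD\subset\{c,D\}+V$ and
  $e_cV\subset V$.
\end{prop}
\begin{proof}
  Let $a\in A$ and let $\partial$ be a linear combination of the
  $\partial_x$. Using (\ref{defdelta}) twice gives
  $\partial^2\delta_ca=\partial c\,\partial a$, whereas
  $\partial^2(ca)=2\,\partial c\,\partial a$. So $e_ca\in A$.

  By (\ref{deltag}) and (\ref{parts}), one has
  $2\delta_cy=[cy+\{c,y\},y]+cNy+\{c,Ny\}$. Therefore
  $e_cy=\{c,Ny\}+\Gamma(c)$, which is the second inclusion.

  Let now $a_1,a_2,a_3\in A$. Cyclic sums will be over these three
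  elements. Set
  \[
    \Phi=c\,J(a_1,a_2,a_3)+\sum_\cyc a_1\{c,\{a_2,a_3\}\},\qquad
    \Psi=\sum_\cyc\{c,a_1\}\{a_2,a_3\}.
  \]
  The definition of the area and (\ref{parts}) give
  \[
    \{ca,b\}+\{a,cb\}=2\int c\,d\{a,b\}=c\{a,b\}+\{c,\{a,b\}\}.
  \]
  With the second expression for $J$, and since $\delta_c$ is a
  derivation of the area, this yields
  \begin{multline*}
    e_cJ(a_1,a_2,a_3)-\sum_\cyc J(e_ca_1,a_2,a_3)\\
    =\sum_\cyc J(ca_1,a_2,a_3)-c\,J(a_1,a_2,a_3)=\Phi.
  \end{multline*}
  So it suffices to show that $\Phi\in V$. By (\ref{jacobi}),
  \begin{equation}
    \label{phipsi}
    \Phi-\Psi=\sum_\cyc J(a_1,c,\{a_2,a_3\})\in V.
  \end{equation}
  Let us antisymmetrize this in $c,a_1,a_2,a_3$. The Pfaffian $\Psi$ is
  already alternating. By the first expression for $J$, each term of
  $\Phi$ is of the form $\pm b_0\{\{b_1,b_2\},b_3\}$, where the $b_i$
  are the four arguments in some order. Its antisymmetrization is a
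  multiple of that of $b_0J(b_1,b_2,b_3)$, hence of that of
  $b_0b_1\{b_2,b_3\}$, which is zero as $H$ is commutative. Thus
  $\Psi\in V$, and $\Phi\in V$ by (\ref{phipsi}).
\end{proof}

\subsection{A cocycle}

It remains to control the area of two elements of $D$. The tool is the
standard cobracket of a Borel subalgebra \cite{drinfeld}, adapted to the
free Lie algebra.

\begin{prop}
  \label{DD}
  One has $\{D,D\}\subset D+V$.
\end{prop}
\begin{proof}
  Let $\widehat L=\QQ h\oplus L$ be the graded Lie algebra where $h$ has
  degree $0$ and $[p,h]=|p|\,p$. Its adjoint action on
  $\widehat L\otimes\widehat L$ is denoted by a dot. There is a linear
  map $\kappa:\widehat L\to\widehat L\otimes\widehat L$ such that
  \[
    \kappa(h)=0,\quad\kappa(x)=h\otimes x-x\otimes h,\quad
    \kappa([\ell,\ell'])=\ell\cdot\kappa(\ell')-\ell'\cdot\kappa(\ell),
  \]
  for $x\in X$ and $\ell,\ell'\in\widehat L$. Indeed, it exists on $L$
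  because $L$ is free. It preserves the degree, which is the cocycle
  condition for $\ell'=h$. All these maps are extended $H$-linearly to
  series. Let
  \[
    z=h+y,\qquad\beta=\sum_{p,q}\{y_p,y_q\}\,p\otimes q,\qquad
    \alpha=h\otimes y-y\otimes h+\beta.
  \]
  The coefficients of $\alpha$ are the areas of pairs of coefficients of
  $z$. By (\ref{lambday}), one has $\lambda_xz=[x,z]$. Moreover, for
  $a,b\in H$,
  \[
    \lambda_x\{a,b\}=\{\lambda_xa,b\}+\{a,\lambda_xb\}
    +\varepsilon(a\,\lambda_xb-b\,\lambda_xa),
  \]
  since both sides have the same differential and, as
  $\varepsilon\lambda_x=\varepsilon\partial_x$, the same constant term.
  Hence $\lambda_x\alpha=x\cdot\alpha+\kappa(x)$. So the series
  $Z=\kappa(z)+z\cdot\alpha$ satisfies
  \[
    \lambda_xZ=\kappa([x,z])+[x,z]\cdot\alpha+z\cdot(x\cdot\alpha)
    +z\cdot\kappa(x)=x\cdot Z.
  \]
  Its component $Z_n$ of degree $n$ has coefficients of degree $n$ in
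  $H$. One has $Z_0=0$ and $\lambda_xZ_n=x\cdot Z_{n-1}$ for all $x$.
  Therefore $Z=0$.

  Let $\kappa'(y)$ be the part of $\kappa(y)$ in $L\otimes L$. As
  $h\cdot\beta=-N\beta$, $[y,h]=Ny$ and $[y,y]=0$, the part in
  $L\otimes L$ of the equation $Z=0$ is
  \[
    N\beta=\kappa'(y)+y\cdot\beta+Ny\otimes y-y\otimes Ny.
  \]
  By (\ref{gamma}), the series $\Gamma=\sum_r\Gamma(y_r)\otimes r$ is
  equal to $(\ad_y\otimes1)\beta+(Ny-y)\otimes y$. If $\tau$ exchanges
  the two tensor factors, then $\tau\beta=-\beta$, and so
  \[
    N\beta=\kappa'(y)+\Gamma-\tau\Gamma.
  \]
  The right side has its coefficients in $D+V$. The coefficient of
  $p\otimes q$ on the left side is $(|p|+|q|)\{y_p,y_q\}$.
\end{proof}

\subsection{Relations between areas}

\begin{theo}
  \label{areatheo}
  One has $A=D\oplus V$ and $A\cap H_+^2=V$. The shuffle algebra is the
  quotient of the symmetric algebra on the vector space $A$ by the
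  relations $\sum_\cyc\{\{a,b\},c\}=\sum_\cyc a\,\{b,c\}$, for
  $a,b,c\in A$.
\end{theo}
\begin{proof}
  By Prop. \ref{stable} and \ref{DD}, and since $e_c1=-c$, the operator
  $e_c$ maps $\QQ+D+V$ into $D+V$ for every $c\in D$.

  Let us show that an element $a\in A$ of degree $n$ lies in $D+V$. This
  is true for $n\leq2$, because $y_x=s_x$ and
  $y_{xx'}=s_{xx'}-s_{x'x}$. Let $n\geq3$. For $u$ nonempty,
  $\lambda_ua$ is an element of $\QQ\oplus A$ of smaller degree, so it
  is in $\QQ+D+V$ by induction. Prop. \ref{casimir} gives
  \[
    n(n-2)\,a=\sum_ue_{y_u}\lambda_ua\in D+V.
  \]
  Hence $A=D+V$. As $V\subset H_+^2$, the first two assertions follow
  from Lemma \ref{complement}.

  In the quotient of the symmetric algebra, every element of $V$ is a
  sum of products of elements of smaller degree. So this quotient is
  generated by $D$. Its map to $H$ is an isomorphism, because $D$
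  generates $H$ freely.
\end{proof}

\section{Cayley trees and words}

In this section, $\pi$ is shown to be bijective, by adding one vertex at
a time.

\subsection{Binary trees as words}

Let $I$ be a nonempty finite set and let $\star\not\in I$. Take for
alphabet $X$ the set of binary trees on nonempty subsets of $I$.
Counting the occurrences of each label makes $H$ graded by $\NN^I$. The
product and the area respect this grading, and $A$, $D$, $V$ are graded
subspaces. For $S\subset I$, let $H_S$ be the span of the $s_w$ such
that the leaf sets of the letters of $w$ form a partition of $S$. Let
$A_S$, $D_S$ and $V_S$ be the corresponding components.

A binary tree on $S\sqcup\{\star\}$ is determined by the list of the
subtrees met along the path from the root to the leaf $\star$. This
identifies $\sB(S\sqcup\{\star\})$ with $H_S$.

A \textit{pruning} of a Cayley tree $T$ on $S\sqcup\{\star\}$ is an
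ordered partition $(S_1,\dots,S_k)$ of $S$ such that all the sets $S_m$
and $S_m\cup\dots\cup S_k\cup\{\star\}$ are connected in $T$. By the
definition of adapted graphs,
\begin{equation}
  \label{pruning}
  \pi(T)=\sum_{(S_1,\dots,S_k)}s_{\pi(T|S_1)\cdots\pi(T|S_k)},
\end{equation}
where the sum is over prunings and words are expanded linearly in each
letter. A similar map from rooted trees to words is used by Hairer and
Kelly \cite{HK}.

\subsection{Operations on Cayley trees}

If $S$ and $S'$ are disjoint, the \textit{product} of Cayley trees on
$S\sqcup\{\star\}$ and $S'\sqcup\{\star\}$ is their union, glued at
$\star$.

A \textit{marked tree} is a Cayley tree with a chosen vertex. For marked
trees $t,t'$ on disjoint sets, let $t\triangleleft t'$ be obtained by
joining the two marks by an edge and keeping the mark of $t$. Set
\[
  \{t,t'\}=t'\triangleleft t-t\triangleleft t',
\]
and let $J$ denote again the Jacobiator of this bracket. Let $t^\star$
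be the Cayley tree obtained by joining the mark of $t$ to the new vertex
$\star$. Every Cayley tree on $S\sqcup\{\star\}$ is a product of trees
$t^\star$.

Attaching a fixed tree to a fixed vertex transforms a sum (\ref{sum12})
into another such sum. All these operations therefore pass to the spaces
$\sC(S\sqcup\{\star\})$ and
\[
  \sR(S)=\bigoplus_{i\in S}\sC(S),
\]
where $i$ stands for the mark. Define $\psi:\sR(S)\to H_S$ by
$\psi(t)=\pi(t^\star)$.

\begin{lemma}
  \label{morphism}
  The map $\pi$ sends the product of Cayley trees to the shuffle
  product, and $\psi\{t,t'\}=\{\psi(t),\psi(t')\}$.
\end{lemma}
\begin{proof}
  In a product, a connected set which avoids $\star$ lies in one of the
  two factors. So the prunings of a product are the shuffles of the
  prunings of its factors, and (\ref{pruning}) gives the first
  assertion.

  Let $i$ and $i'$ be the marks of $t$ and $t'$. The last block of a
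  pruning of $(t\triangleleft t')^\star$ contains $i$. The prunings
  whose last block also contains $i'$ are the same for
  $(t\triangleleft t')^\star$ and $(t'\triangleleft t)^\star$, and they
  cancel in the bracket. In the other prunings of
  $(t\triangleleft t')^\star$, no block meets both trees. These are
  exactly the shuffles of a pruning of $t^\star$ and a pruning of
  $(t')^\star$ in which the last block comes from $t$. Their
  contribution is $\int\psi(t')\,d\psi(t)$. Exchanging $t$ and $t'$ and
  subtracting proves the second assertion.
\end{proof}

The next lemma is where the twelve-term relation is used.

\begin{lemma}
  \label{decomposable}
  Let $t_1,t_2,t_3$ be marked trees on the three blocks of a partition
  of $S$. In $\sC(S\sqcup\{\star\})$, the element $J(t_1,t_2,t_3)^\star$
  is a linear combination of products of two smaller trees.
\end{lemma}
\begin{proof}
  As $(t\triangleleft t')\triangleleft t''$ is symmetric in $t'$ and
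  $t''$, the terms of this shape cancel, and
  \[
    J(t_1,t_2,t_3)=-\sum_{\sigma\in\mathfrak{S}_3}\sgn(\sigma)\,
    t_{\sigma(1)}\triangleleft(t_{\sigma(2)}\triangleleft t_{\sigma(3)}).
  \]
  Consider the sum (\ref{sum12}) for the graph with components $\star$,
  $t_1$, $t_2$, $t_3$, the four vertices being $\star$ and the three
  marks. The six paths which have $\star$ as an end give
  $\pm J(t_1,t_2,t_3)^\star$. In the six other terms, $\star$ has
  valence two.
\end{proof}

\subsection{Bijectivity of $\pi$}

\begin{prop}
  \label{bijective}
  For every nonempty finite set $I$, the map $\pi:\sC(I)\to\sB(I)$ is
  bijective.
\end{prop}
\begin{proof}
  This is clear for one vertex. Let us assume it for all nonempty
  subsets $S$ of $I$, including $I$, and prove it for
  $I\sqcup\{\star\}$.

  \paragraph{A change of variables}

  Let $x\in X$ be a binary tree on $S$. Mark any vertex in
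  $\pi^{-1}(x)\in\sC(S)$ to get an element $t_x$ of $\sR(S)$. By
  (\ref{pruning}), $\psi(t_x)$ is the sum of $s_x$ and of terms indexed
  by longer words. Define a linear map $\theta:H\to H$ by
  \[
    \theta(1)=1,\qquad\theta(s_{wx})=\int\theta(s_w)\,d\psi(t_x).
  \]
  Then $\theta(s_x)=\psi(t_x)$ and
  $d\theta(f)=\sum_x\theta(\partial_xf)\,d\psi(t_x)$. Comparing
  differentials shows, by induction on the degree, that $\theta$ is a
  morphism of algebras. It follows that
  $\theta(\int f\,df')=\int\theta(f)\,d\theta(f')$, so $\theta$
  preserves the area. It also preserves the $\NN^I$-grading, whose
  components are finite-dimensional, and it is unitriangular with
  respect to length. So $\theta$ is an automorphism.

  \paragraph{Marked trees are areas}

  The space $A_S$ is spanned by iterated areas of elements $s_x$ with
  disjoint leaf sets. By Lemma \ref{morphism}, $\theta(A_S)$ is
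  therefore contained in $\psi(\sR(S))$.

  The exponential generating series $B(z)$ of binary trees satisfies
  $B=z+B^2/2$. By the definition of $A$, the exponential generating
  series of the dimensions of the $A_S$ is
  \[
    B+\frac12\sum_{k\geq2}B^k=\frac{B-B^2/2}{1-B}=\frac{z}{1-B}=zB'(z).
  \]
  Hence $\dim A_S=|S|\dim\sB(S)$, which is $\dim\sR(S)$ by hypothesis.
  So $\psi$ is a bijection from $\sR(S)$ to $\theta(A_S)$.

  The bijections $\psi^{-1}\theta:A_S\to\sR(S)$ preserve the brackets.
  Let $\mathsf{D}(S)$ be the image of $D_S$. By Theorem \ref{areatheo},
  $A_S=D_S\oplus V_S$. So $\sR(S)$ is spanned by $\mathsf{D}(S)$ and the
  elements $J(t_1,t_2,t_3)$ of Lemma \ref{decomposable}.

  \paragraph{Conclusion}

  A Cayley tree on $S\sqcup\{\star\}$ is either a product of smaller
  trees or of the form $t^\star$. By the previous step and Lemma
  \ref{decomposable}, an induction on $|S|$ shows that
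  $\sC(S\sqcup\{\star\})$ is spanned by products of elements $t^\star$
  with $t$ in the spaces $\mathsf{D}(S')$. So the first of the two maps
  \[
    \bigoplus_\nu\bigotimes_{S\in\nu}\mathsf{D}(S)
    \longrightarrow\sC(I\sqcup\{\star\})
    \stackrel{\pi}{\longrightarrow}H_I
  \]
  is onto, where $\nu$ runs over the partitions of $I$. By Lemma
  \ref{morphism}, the composite is identified by $\psi$ with the
  multiplication from $\bigoplus_\nu\bigotimes_{S\in\nu}\theta(D_S)$ to
  $H_I$. This is bijective, because $\theta(D)$ generates $H$ freely by
  Lemma \ref{complement}. Hence $\pi$ is bijective on
  $\sC(I\sqcup\{\star\})$.
\end{proof}

\section{The algebras of binary forests}

\subsection{Generators and relations}

\begin{theo}
  \label{main}
  For every set $I$ of cardinality $n\geq1$, the algebra $\bess^*(I)$ is
  the quotient of the exterior algebra on the $Y_{i,j}=-Y_{j,i}$ by the
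  relations (\ref{triangle}) and (\ref{twelve}). These
  $\binom{n}{3}+\binom{n}{4}$ relations form a minimal system.
\end{theo}
\begin{proof}
  The presentation follows from Prop. \ref{reduction} and
  \ref{bijective}. The relations all have degree three, and they are
  linearly independent because no graph occurs in two of them.
\end{proof}

Here is the dual statement. For Cayley trees $T,T'$ on disjoint sets,
let $T*T'$ be the sum of all trees obtained by joining $T$ to $T'$ by an
edge. According to \cite{AGKT,BL}, this product satisfies no identity
besides commutativity. The elements that it generates can now be
recognized.

\begin{prop}
  An element $\sum c_TT$ of $\sT(I)$ is a linear combination of iterated
  $*$-products of the vertices if and only if
  $\sum_\sigma\sgn(\sigma)\,c_{G\cup\sigma}=0$ for every acyclic graph
  $G$ on $I$ with four components and every choice of one vertex in each
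  of them.
\end{prop}
\begin{proof}
  The iterated product prescribed by a binary tree is the sum of the
  Cayley trees adapted to it. These products thus span the image of the
  transpose of $\pi$, which is the orthogonal of $\ker\pi=\sK(I)$.
\end{proof}

\subsection{A hidden symmetry}

The number of relations is $\binom{n+1}{4}$. This is explained by a
symmetry which mixes the two families, in the spirit of the hidden
actions studied by Mathieu \cite{mathieu}.

\begin{prop}
  Let $0\not\in I$. As a graded commutative algebra, $\bess^*(I)$ is
  generated by elements $W_{i,j,k}$ of degree one, alternating in three
  distinct indices from $I\sqcup\{0\}$, with the defining relations
  \begin{align*}
    W_{i,j,k}-W_{i,j,\ell}+W_{i,k,\ell}-W_{j,k,\ell}&=0,\\
    W_{i,j,k}W_{i,k,\ell}W_{i,\ell,j}&=0.
  \end{align*}
  In particular, the action of the symmetric group of $I$ extends to an
  action of the symmetric group of $I\sqcup\{0\}$ by automorphisms of
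  the algebra.
\end{prop}
\begin{proof}
  The linear relations say that the $Y_{i,j}=W_{0,i,j}$ form a basis in
  degree one, with $W_{i,j,k}=Y_{i,j}+Y_{j,k}+Y_{k,i}$ for
  $i,j,k\in I$. The generators with indices in a given set $Q$ of
  cardinality four span a space of dimension three, and the cubic
  relation kills its top exterior power. If $0\in Q$, this is
  (\ref{triangle}).

  Let $Q=\{1,2,3,4\}\subset I$. The product
  $W_{1,2,3}W_{1,3,4}W_{1,4,2}$ spans a representation of
  $\mathfrak{S}_4$ and is fixed by the transposition $(3\,4)$, so it is
  invariant. In its expansion, the coefficient of
  $Y_{1,2}Y_{1,3}Y_{1,4}$ is $0$ and that of $Y_{1,2}Y_{2,4}Y_{4,3}$ is
  $-1$. Modulo (\ref{triangle}), it is therefore the opposite of the sum
  (\ref{twelve}). Theorem \ref{main} ends the proof.
\end{proof}

\subsection{Differential forms with double poles}

Let $\FF(I)$ be the $\QQ$-algebra generated by the rational differential
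forms $d(x_i-x_j)/(x_i-x_j)^2$ on $\CC^I$. As only differences of
coordinates are involved, one gets the same algebra on the hyperplane
$\sum x_i=0$ used in \cite{bessel}.

\begin{theo}
  There is a surjective morphism of algebras $\FF(I)\to\bess^*(I)$ which
  sends $d(x_i-x_j)/(x_i-x_j)^2$ to $Y_{i,j}$. Its kernel is the ideal
  generated by the forms
  \begin{equation}
    \label{vandermonde}
    \frac{d(x_{i_1}-x_{i_2})\wedge d(x_{i_2}-x_{i_3})\wedge
      d(x_{i_3}-x_{i_4})}{\prod_{1\leq a<b\leq4}(x_{i_a}-x_{i_b})},
  \end{equation}
  for distinct $i_1,i_2,i_3,i_4$ in $I$.
\end{theo}
\begin{proof}
  The natural map $\Lambda(I)\to\FF(I)$ kills the monomials containing a
  cycle and sends $m_G$ to $f_G\,\omega(m_G)$, where $f_G$ is the
  product of the $(x_i-x_j)^{-2}$ over the edges of $G$. Suppose that
  \begin{equation}
    \label{formrel}
    \sum_Gc_G\,f_G\,\omega(m_G)=0,
  \end{equation}
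  the sum being over acyclic graphs with $k$ edges. Let $F$ be a binary
  forest with $k$ inner vertices. By (\ref{pairing}), the morphism
  exists provided that the sum of the $c_G$ over the graphs adapted to
  $F$ is always zero.

  For an inner vertex $v$, let $n(v)$ be the number of inner vertices on
  the path from $v$ to the root, including $v$. Let $I'_v$ be the leaf
  set of one of the two branches above $v$. Evaluate the coefficients of
  (\ref{formrel}) at the point
  \[
    x_i=a_i+\sum_{v\,:\,i\in I'_v}t^{n(v)},
  \]
  where the constants $a_i$ and $a_j$ are equal exactly when $i$ and $j$
  are in the same tree of $F$. The order of $(x_i-x_j)^2$ at $t=0$ is
  twice the number of sets $I_v$ containing $i$ and $j$. Its leading
  coefficient is $1$ if $i$ and $j$ are in the same tree.

  An acyclic graph $G$ has at most $|I_v|-1$ edges inside $I_v$. So
  $f_G$ has a pole of order at most $2\sum_v(|I_v|-1)$, with equality if
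  and only if every $I_v$ is connected. As $G$ has $k$ edges, this means
  that $G$ is adapted to $F$. In that case, the leading coefficient of
  $f_G$ is $1$ and $\omega(m_G)=\omega_F$. The term of this order in
  (\ref{formrel}) gives the required equation.

  By Theorem \ref{main}, the morphism is onto and its kernel is
  generated by the images in $\FF(I)$ of the sums (\ref{twelve}). On
  $\{1,2,3,4\}$, this image is the numerator of (\ref{vandermonde})
  multiplied by $f=\sum_\sigma\sgn(\sigma)f_\sigma$. Let $\Pi$ be the
  denominator of (\ref{vandermonde}). Then $f\Pi^2$ is an alternating
  polynomial of degree six, hence a constant multiple of $\Pi$. At the
  point $(0,1,2,3)$, one finds $f=1/2$ and $\Pi=12$. So $f=6/\Pi$.
\end{proof}

In particular, $\bess^*(I)$ is a proper quotient of $\FF(I)$ as soon as
$I$ has four elements. The algebra $\FF(I)$ itself is not determined
here.

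\begin{question}
  Are the forms $f_G\,\omega(m_G)$, for $G$ acyclic, a basis of
  $\FF(I)$?
\end{question}

\end{document}
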